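# Beyond the twist: Poincaré invariant reductions of 4d $\mathcal N=2$ SCFTs on Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric backgrounds of $\mathcal N=2$ conformal supergravity on $\mathbb R^{1,1}\times\Sigma$ that have two dimensional Poincaré invariance, for any closed Riemann surface $\Sigma$. The metric, the non-abelian R-symmetry connection, the auxiliary tensor and the flavor multiplets are unrestricted. Up to parity, the surviving supersymmetry is $(0,1)$, $(0,2)$, $(0,4)$, $(1,1)$, $(2,2)$ or $(4,4)$, and the first five occur at every genus. Most solutions are not topological twists. The R-symmetry fluxes compatible with $(0,2)$ supersymmetry fill a wedge rather than two lines, and every meromorphic function on $\Sigma$ defines a background with four right-moving supercharges. We compute the anomalies and central charges of these reductions. We also classify the twists of $\mathcal N=3$ theories for arbitrary metric and connection, and show that the $(0,6)$ twist listed in the literature is not supersymmetric.

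## 1 Introduction

Compactifying a four dimensional superconformal field theory (SCFT) on a Riemann surface $\Sigma$ is a productive source of two dimensional theories. The usual way to retain supersymmetry is the topological twist [2], in which an R-symmetry connection cancels the spin connection. The genus then fixes one combination of R-symmetry fluxes, and the 2d central charges follow from 4d anomalies through $c$-extremization [3].

Amariti, Cassia and Penati [1] surveyed these reductions in conformal supergravity. They assumed constant curvature, abelian connections and a vanishing auxiliary tensor $T$. For $\mathcal N=2$ theories they found $(0,2)$, $(0,4)$, $(2,2)$ and, on the torus, $(4,4)$ supersymmetry. The same twists underlie both earlier [4] and recent [5, 6] work on these theories. Larger $U(1)_r$ fluxes on the sphere appear in [7], where an $SU(2)_R$ flux restores the twist condition, and related singular backgrounds appear in [8]. On spindles a second possibility, the anti-twist, is known from holography [9].

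Some general results on rigid backgrounds [10] of $\mathcal N=2$ theories are also available. One supercharge with a timelike spinor bilinear was treated in [11, 12], and eight supercharges in [13], whose list includes $\mathbb R^{1,1}\times S^2$. A supercharge of definite 2d chirality has a null bilinear. In that case Klare and Zaffaroni consider only abelian connections with $T=0$, and leave the general problem open [12, footnote 5].

In this paper we remove all three assumptions of [1] for $\mathcal N=2$ theories. Let $g$ be the genus and $m$ the $U(1)_r$ flux. When the $SU(2)_R$ connection is abelian, let $j$ be its flux. Let $p$ and $q$ count the real left- and right-moving supercharges. We prove the following.

1. Each of $p,q$ is either $0$ or $1+\dim H$, where $H$ is the unbroken subgroup of $SU(2)_R$. If both are non-zero, the $U(1)_r$ connection is flat.
2. The backgrounds with $q=4$ correspond to holomorphic maps $\Sigma\to\mathbb{CP}^1$. A map of degree $n$ gives $m=g-1+n$. The known $(0,4)$ twist is the constant map.
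3. A background with $q\ge2$ and fluxes $(m,j)$, $m\pm j\in\mathbb Z$, exists if and only if $m+j=g-1$, or $m-j=g-1$, or $|j|\le m+1-g$. The two equalities are the twists.
4. There are $(0,1)$ backgrounds for every $m$, and $(1,1)$ backgrounds for every $g$.

Section 2 sets up the equations and proves the first statement. Sections 3 and 4 construct all chiral and non-chiral solutions, which are collected in Table 1. Section 5 treats the twists of $\mathcal N=3$ theories. Section 6 gives the anomalies and central charges, and section 7 lists open problems. The reduction of the supersymmetry variations is carried out in appendix A.

## 2 Reduction of $\mathcal N=2$ SCFTs in a general Weyl multiplet

Let $\Sigma$ be closed, connected and oriented, with orthonormal frame $e^2,e^3$. We write
$$e=e^2+ie^3,\qquad \Omega=e^2\wedge e^3,\qquad \omega=\omega^{23},\qquad d\omega=K\Omega ,$$
and $D=\nabla_2-i\nabla_3$, $\bar D=\nabla_2+i\nabla_3$, so that $\nabla=\frac12(eD+\bar e\bar D)$. A line bundle with connection $d-i\mathsf a$ has degree $\frac1{2\pi}\int d\mathsf a$.

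The bosonic fields of the Weyl multiplet are the metric, the $U(1)_r$ connection $A$, the traceless hermitian $SU(2)_R$ connection $V$, a complex self-dual tensor $T$ and a real scalar $M$. The supersymmetry parameter $\epsilon$ is a chiral doublet of $A$-charge one, and $\tilde\epsilon$ is its conjugate doublet. The conditions for supersymmetry are [12, eq. (2.4)], where $M$ is called $d$:
$$\nabla_\mu\epsilon+\tfrac14T_{\mu\nu}\gamma^\nu\tilde\epsilon=\gamma_\mu\eta,\qquad \eta=\tfrac14\gamma^\nu\nabla_\nu\epsilon, \tag{2.1}$$
$$(\nabla^\mu T_{\mu\nu})\gamma^\nu\tilde\epsilon+(\gamma^\mu\nabla_\mu)^2\epsilon+4i\,\partial_\mu A_\nu\gamma^{\mu\nu}\epsilon+2M\epsilon=0. \tag{2.2}$$

Poincaré invariance on $\mathbb R^{1,1}$ means that all fields depend only on $\Sigma$, that the connections lie along $\Sigma$, and that $T$ has only $01$ and $23$ components. A warp factor is removed by a Weyl transformation. Self-duality leaves one complex field $t$, with
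$$T_{23}=2it,\qquad T_{01}=-2t .$$
We regard $A+V$ as a connection on a hermitian rank two bundle $\mathcal R$, so $t$ is a section of $\det\mathcal R$. We set
$$dA=f\,\Omega,\qquad m=\frac1{2\pi}\int_\Sigma dA\in\tfrac12\mathbb Z .$$
For a given SCFT one keeps the fluxes allowed by Dirac quantization of its spectrum.

The 2d supercharges are the solutions independent of $x^0,x^1$. We split $\epsilon=(u,v)$ by 2d chirality. If $S$ is a square root of $T\Sigma$, then $u$ is a section of $S^{-1}\otimes\mathcal R$ and $v$ a section of $S\otimes\mathcal R$:
$$\nabla u=\big(d+\tfrac i2\omega-iA-iV\big)u,\qquad \nabla v=\big(d-\tfrac i2\omega-iA-iV\big)v .$$
On doublets we use the product $\langle w,w'\rangle=w^\dagger w'$ and the antilinear map
$$J(w^1,w^2)=(\bar w^2,-\bar w^1).$$
This map commutes with $SU(2)$ and obeys $J^2=-1$ and $\langle w,Jw\rangle=0$.

Appendix A shows that (2.1) and (2.2) are equivalent to two decoupled systems:
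$$\nabla u=t\,\bar e\,Ju,\qquad (M-2|t|^2-2f)\,u=0, \tag{2.3}$$
$$\nabla v=t\,e\,Jv,\qquad (M-2|t|^2+2f)\,v=0. \tag{2.4}$$
We denote by $p$ and $q$ the real dimensions of their solution spaces. Parity exchanges the two systems.

### 2.1 Adding flavors

A background vector multiplet, abelian or not, contains a connection $B$, a complex scalar $X$ and an $SU(2)_R$ triplet $Y$. Its gaugino variation [14] is a sum of terms of the form
$$\gamma^\mu\nabla_\mu X\,\tilde\epsilon,\quad \gamma^{\mu\nu}F_{\mu\nu}(B)\,\epsilon,\quad \bar X\gamma^{\mu\nu}T_{\mu\nu}\,\epsilon,\quad [X,\bar X]\,\epsilon,\quad X\tilde\eta,\quad Y\epsilon .$$
Only $Y$ is charged under $SU(2)_R$. By appendix A, $\tilde\epsilon=(Jv,-Ju)$ and $\tilde\eta\propto\bar t\,(u,-v)$. Each flavor generator therefore adds, for $w=u$ and $w=v$ separately, an algebraic equation
$$(Y+\rho)\,w+\zeta\,Jw=0. \tag{2.5}$$
The complex scalars $\rho,\zeta$ depend on the background and on the chirality. Their values will not be needed.

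### 2.2 Counting the supercharges

Since $\langle w,Jw\rangle=0$, every solution of (2.3) or (2.4) has constant norm. A non-zero solution therefore vanishes nowhere.

Let $\mathbb H$ be the quaternions, realized as the real multiples of $SU(2)$ matrices. They commute with $J$ and with complex scalars. For any doublet $w\neq0$, the map $h\mapsto hw$ is a bijection $\mathbb H\to\mathbb C^2$.

Suppose that $v\ne0$ solves (2.4) and (2.5). Every other section is $hv$ for a unique quaternion valued field $h$, and
$$\nabla(hv)-te\,J(hv)=(\nabla h)\,v,\qquad (Y+\rho)hv+\zeta J(hv)=[Y,h]\,v .$$
The solution space is thus isomorphic to
$$\mathcal A=\{h:\ \nabla h=0,\ [Y,h]=0\ \text{for every flavor generator}\}.$$
Evaluation at a point embeds $\mathcal A$ as a real subalgebra of $\mathbb H$, so it is $\mathbb R$, $\mathbb C$ or $\mathbb H$. Its unit elements form the unbroken subgroup $H\subset SU(2)_R$, which is $\mathbb Z_2$, $U(1)$ or $SU(2)$. The same argument applies to $u$, with the same algebra $\mathcal A$. Hence
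$$p,q\in\{0,\ 1+\dim H\},\qquad \dim H\in\{0,1,3\}. \tag{2.6}$$
If both chiralities are present, the scalar equations in (2.3) and (2.4) give
$$f=0,\qquad M=2|t|^2. \tag{2.7}$$

*Up to parity, a supersymmetric background therefore has $(p,q)=(0,1)$, $(0,2)$, $(0,4)$, $(1,1)$, $(2,2)$ or $(4,4)$, for any choice of flavor multiplets.* Flavor multiplets only add conditions, so to find all supersymmetric Weyl multiplets we can turn them off. We do so in sections 3 and 4.

**Remark.** In [1] the torus with opposite non-zero $U(1)_r$ and $SU(2)_R$ fluxes is listed as $(2,2)$. By (2.7) it is chiral. The difference comes from the dilatino variation, where the two curvatures have equal weight in [1] but weights $2$ and $-1$ in [12, eq. (2.2)]. A vector multiplet confirms the latter weights. Its scalar has $A$-charge two and squared mass $M$, and its lowest Landau level is massless for $M=-2|f|$.

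## 3 Classification of the chiral solutions

Assume $q\geq1$ and normalize $|v|=1$. The connection makes $E=S\otimes\mathcal R$ a hermitian holomorphic bundle of degree $2(m+1-g)$.

The differential equation in (2.4) says that $\bar Dv=0$ and $Dv=2tJv$. It is equivalent to
$$\bar Dv=0,\qquad |v|=1,\qquad t=\tfrac12\big(v^2Dv^1-v^1Dv^2\big). \tag{3.1}$$
The formula for $t$ follows by pairing $Dv=2tJv$ with $Jv$. Conversely, $\bar Dv=0$ and $|v|=1$ imply $\langle v,Dv\rangle=D|v|^2=0$. Then $Dv$ is proportional to $Jv$, with the coefficient given in (3.1). The scalar equation just fixes $M=2|t|^2-2f$.

*A background with a chosen right-moving supercharge is thus the same as a metric on $\Sigma$, a hermitian holomorphic rank two bundle, and a holomorphic section of unit length.* Equivalently, the metric, $A$ and $t$ can be chosen freely. In the gauge $v=(1,0)$, equation (2.4) then determines
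$$V=\begin{pmatrix}-A-\frac12\omega& i\bar t\,\bar e\\ -it\,e& A+\frac12\omega\end{pmatrix}. \tag{3.2}$$
We now go through the possibilities for $H$.

### 3.1 Four supercharges

If $H=SU(2)$, then $V$ is trivial and $E=L\oplus L$ for a line bundle $L$. The components $v^1,v^2$ are holomorphic sections of $L$ with no common zero. Their ratio is a holomorphic map
$$\phi=v^1/v^2:\Sigma\to\mathbb{CP}^1 .$$
The condition $|v|=1$ identifies $L$ with $\phi^*\mathcal O(1)$, equipped with the Fubini–Study metric.

Conversely, any holomorphic map $\phi$ solves (3.1) in this way, for any metric in the conformal class of $\Sigma$. Away from the poles of $\phi$, the solution reads
$$V=0,\qquad v=\frac{(\phi,1)}{\sqrt{1+|\phi|^2}},\qquad t\,e=\frac{d\phi}{1+|\phi|^2},\qquad A=-\frac\omega2+\frac i2\,\frac{\phi\,d\bar\phi-\bar\phi\,d\phi}{1+|\phi|^2}. \tag{3.3}$$
Near the poles one uses $1/\phi$, so the background is smooth everywhere. Changing the choice of $v$ rotates $\phi$ by $SU(2)$.

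The form $te$ is the Wronskian of two holomorphic sections of $L$, so it is holomorphic. Together with the curvature of $A$ in (3.3), this gives
$$\bar Dt=0,\qquad f+\tfrac12K=2|t|^2,\qquad m=g-1+n,\qquad n=\deg\phi. \tag{3.4}$$
By Riemann–Roch, every degree $n\ge g+1$ occurs on every $\Sigma$. A constant $\phi$ gives the usual $U(1)_r$ twist.

On the round sphere, (3.4) are Popov's vortex equations up to normalization. Manton solved them in terms of rational maps, and Ross and Schroers related them to flat $SU(2)$ connections [15]. Here they arise as the condition for four chiral supercharges.

### 3.2 Two supercharges

If $H\supseteq U(1)$, we can take $V=V_3\sigma_3$, with flux $j=\frac1{2\pi}\int dV_3$. Then $E=L_1\oplus L_2$, with degrees
$$n_1=m+j+1-g,\qquad n_2=m-j+1-g ,$$
and $v^i$ is a holomorphic section of $L_i$. There are two cases.

- **One component vanishes identically,** say $v^2$. Then $t=0$ and $v^1$ is parallel. So $L_1$ is trivial, $n_1=0$, and $L_2$ is arbitrary. This is the topological twist.
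- **Neither component vanishes identically.** Their zeros form disjoint effective divisors $Z_1,Z_2$, possibly empty. Hence $n_i=\deg Z_i\geq0$.

Every pair of disjoint effective divisors occurs. Take $L_i=\mathcal O(Z_i)$, with canonical sections $s_i$ and arbitrary hermitian metrics. Divide both metrics by the positive function $|s_1|^2+|s_2|^2$. Then $v=(s_1,s_2)$ has unit length and solves (3.1). All solutions of the second kind are obtained in this way.

For generic metrics $V$ is not flat, so $q=2$ exactly. In that case $t\not\equiv0$, since otherwise both $s_i$ would be parallel and $V$ would be trivial.

*A background with $q\ge2$ and fluxes $m\pm j\in\mathbb Z$ therefore exists on $\Sigma$ if and only if*
$$m+j=g-1,\qquad\text{or}\qquad m-j=g-1,\qquad\text{or}\qquad |j|\le m+1-g. \tag{3.5}$$
No point in the interior of this wedge is realized by a twist.

**Remark.** The construction also works with orbifold line bundles. On a spindle with cone points of orders $k_1,k_2$, let $Z_i$ be a simple zero, in the uniformizing coordinate, at the $i$-th cone point. Then $n_i=1/k_i$, and $n_1+n_2=2m+1/k_1+1/k_2$. Hence $m=0$ and $2j=1/k_1-1/k_2$. This is the flux of the anti-twist [9], realized for $SU(2)_R$ with 2d Poincaré invariance.

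### 3.3 One supercharge

All other choices of $A$ and $t$ in (3.2) have $H=\mathbb Z_2$ and $q=1$. Such choices exist for every $m$.

To see this, take $A$ with $2f+K\neq0$ on an open set $U$, and take $t\not\equiv0$ vanishing on $U$. Suppose that $H\supseteq U(1)$. Then $v^1$ and $v^2$ are parallel on $U$. The curvatures of $L_1$ and $L_2$ add up to $(2f+K)\Omega$, so one of them is non-zero on an open subset of $U$. The corresponding $v^i$ vanishes there, and hence everywhere by holomorphy. Then (3.1) gives $t\equiv0$, a contradiction.

In all three families $p=0$ whenever $f\not\equiv0$, by (2.7). This is automatic for $m\ne0$. For $m=0$ it can be arranged by rescaling the metric, because $E$ fixes only the two-form $(2f+K)\Omega$. So $(0,1)$, $(0,2)$ and $(0,4)$ all occur on every Riemann surface.

## 4 Classification of the non-chiral solutions

Now let $p=q\geq1$, so that $A$ is flat. Fix a unit solution $u$. The parity image of (3.2) determines $V$ from the metric, $A$ and $t$.

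Expand $v=\alpha u+\beta Ju$. The coefficient $\beta$ is a section of $\det\mathcal R$, and $\alpha=e(\xi)$ for a real vector field $\xi$. Using $\nabla(Ju)=-\bar t\,e\,u$, equation (2.4) becomes equivalent to
$$\nabla\alpha=2i\,\mathrm{Im}(\bar t\beta)\,e,\qquad \nabla\beta=t(\bar\alpha e-\alpha\bar e)=2it\,\iota_\xi\Omega. \tag{4.1}$$
We normalize $|\xi|^2+|\beta|^2=1$. The first equation says that $\nabla\xi$ is antisymmetric, so $\xi$ is a Killing vector. There are two cases.

- **$\xi=0$.** Then $\beta$ is parallel, and we can choose a gauge with $\beta=1$ and $A=0$. The only remaining condition is that $t$ be real. Any real function on any surface gives a solution.

- **$\xi\ne0$.** This requires $g\le1$, and (4.1) implies
$$\nabla_\xi\beta=0,\qquad |\beta|^2=1-|\xi|^2. \tag{4.2}$$

In the second case, any Killing vector $\xi\neq0$, flat $A$ and smooth $\beta$ obeying (4.2) give a solution. Indeed, where $\xi\ne0$ the form $\nabla\beta$ is a multiple of $\iota_\xi\Omega$, and this defines $t$. Zeros of $\xi$ occur only on the sphere. Near one of them we can set $A=0$ and choose a conformal coordinate $z$ which $\xi$ rotates. Then $\beta$ is a smooth function of $|z|^2$, while $\iota_\xi\Omega$ is a non-vanishing multiple of $d|z|^2$. So $t$ is smooth.

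It remains to check the first equation in (4.1). The Killing equation gives $\nabla\alpha=i\lambda e$ with $\lambda$ real. Differentiating $|\alpha|^2+|\beta|^2=1$ gives $\lambda=2\,\mathrm{Im}(\bar t\beta)$, as required.

### 4.1 Enhancement to $(2,2)$ and $(4,4)$

If $t=0$, the solution spaces are complex, so $p=q\geq2$. Both $\xi$ and $\beta$ are parallel. For $\xi=0$ this is the $SU(2)_R$ twist, which is exactly $(2,2)$ when $K\not\equiv0$. For $\xi\neq0$ it is a flat torus with flat connections.

Suppose instead that $t\not\equiv0$ and $q\geq2$. We claim that some non-zero solution of (4.1) has $\xi=0$. If not, we obtain two linearly independent Killing vectors, and they span the tangent space on a dense set. Since $A$ is flat, the exterior derivative of the second equation in (4.1) gives $\nabla_\xi t=0$ for each of them. Hence $t$ is parallel. But then $(\xi,\beta)=(0,t/|t|)$ is a solution, a contradiction.

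We may therefore take $A=0$ and $t$ real, with first solution $(0,1)$. The product $\mathrm{Re}\langle v,v'\rangle$ of two solutions is constant, so a second unit solution can be chosen orthogonal to the first. It has $\beta=ib$ with $b$ real. Its $\xi$ is non-zero, since otherwise $b=\pm1$ and (4.1) would give $t=0$. Thus $g\le1$ and
$$b^2+|\xi|^2=1,\qquad db=2t\,\iota_\xi\Omega. \tag{4.3}$$
Conversely, for any Killing vector $\xi\neq0$ and smooth real $b$ with $b^2+|\xi|^2=1$, the pair $(\xi,ib)$ obeys (4.2) with $A=0$. It defines a real $t$, so $(0,1)$ is also a solution and $q\ge2$. These backgrounds are analogous to the squashed sphere and $\Omega$-deformed backgrounds of 2d $(2,2)$ theories [16].

It follows that a real $t\not\equiv0$ gives exactly $(1,1)$ whenever the metric has no Killing vector. Such metrics exist at every genus.

Finally let $p=q=4$. Equation (3.4), its parity image and $f=0$ give $\nabla t=0$ and $K=4|t|^2$. So $\Sigma$ is a flat torus with $t=0$, or a round sphere with constant $t$. Both occur. The first is the trivial reduction. The second is (3.3) with $\phi$ the identity, and is the $\mathbb R^{1,1}\times S^2$ background of [13].

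The classification is summarized in Table 1. The labels $(p,q)$ count supercharges. When $\xi\neq0$, the anticommutator of opposite chiralities contains the isometry generated by $\xi$.

| $(p,q)$ | genus | backgrounds | $U(1)_r$ flux $m$ |
|---|---|---|---|
| $(0,1)$ | any | any $A$ and $t$, with $V$ as in (3.2) | any |
| $(0,2)$ | any | twists; disjoint divisors $Z_1,Z_2$ with hermitian metrics | see (3.5) |
| $(0,4)$ | any | holomorphic maps $\phi:\Sigma\to\mathbb{CP}^1$ | $g-1+\deg\phi$ |
| $(1,1)$ | any | $A=0$ and $t$ real; for $g\le1$ also (4.2) | $0$ |
| $(2,2)$ | any | $SU(2)_R$ twist; flat torus with Wilson lines; for $g\leq1$ also (4.3) | $0$ |
| $(4,4)$ | $0,1$ | round sphere; flat torus | $0$ |

**Table 1.** All supersymmetric Poincaré invariant $\mathcal N=2$ Weyl multiplets on $\mathbb R^{1,1}\times\Sigma$, up to parity. Special members of a row may have more supersymmetry, in which case they belong to a later row.

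## 5 Twisted reduction of $\mathcal N=3$ SCFTs

Table 1 applies to $\mathcal N=3$ and $\mathcal N=4$ theories through an $\mathcal N=2$ subalgebra. For the full $\mathcal N=3$ Weyl multiplet we keep the truncation of [1], in which the fields $E_I$ and $T^I_{ab}$ vanish. The metric and the $U(3)$ connection are arbitrary.

Write the $U(3)$ curvature as $F\Omega$, where $F=F_0+f\,\mathbb 1$ and $F_0$ is traceless. Let $\mathsf D$ be the traceless hermitian auxiliary field. For a triplet $w$ with $\gamma_{23}w=is\,w$, set $w=u$ if $s=1$ and $w=v$ if $s=-1$. The conditions of [1, section 4] read
$$\nabla w=0,\qquad \varepsilon_{KL(I}(\mathsf D-sF_0)^K{}_{J)}\,w^L=0,\qquad \big(\mathsf D+\tfrac s3F_0-\tfrac{8s}3f\big)w=0. \tag{5.1}$$

Normalize $|w|=1$. The first equation implies $Fw=\frac s2Kw$. In a basis with $w=(1,0,0)$, the second says that $\mathsf D-sF_0$ is diagonal with equal second and third entries. The third fixes the remaining coefficient. The two algebraic equations are therefore equivalent to
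$$\mathsf D=sF_0+(6sf-K)\big(ww^\dagger-\tfrac13\big). \tag{5.2}$$
One parallel spinor can always be preserved. Several can be preserved only if they give the same $\mathsf D$.

- **Two independent spinors $v$.** Equation (5.2) requires $6f=-K$, so $F=-\frac K2\,\mathrm{diag}(1,1,-1)$. A third one forces $K=0$ and $F=0$.

- **One spinor of each chirality.** The two expressions for $\mathsf D$ agree if and only if
$$2F_0=-(6f+K)\big(vv^\dagger-\tfrac13\big)-(6f-K)\big(uu^\dagger-\tfrac13\big). \tag{5.3}$$

If $u$ and $v$ are orthogonal, then $F=\mathrm{diag}(\frac K2,-\frac K2,3f)$ in a basis starting with $u,v$, and (5.3) holds identically. Otherwise $\langle u,v\rangle$ is a non-zero parallel vector field, so $K=0$. The $uu$ component of (5.3) then gives $f|\langle u,v\rangle|^2=0$. So $f=0$, and (5.3) gives $F=0$.

When $K=0$ and $F=0$, the two chiralities obey the same equations, and $p=q\in\{0,2,4,6\}$. In every other case the left and right solutions span orthogonal complex subspaces of $\mathbb C^3$, each of dimension at most two.

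*Apart from flat connections on the flat torus, the possibilities up to parity are therefore $(0,2)$, $(2,2)$, $(0,4)$ and $(2,4)$.* Table 2 realizes each of them. On the sphere $(0,4)$ always enhances to $(2,4)$, because there are no non-trivial flat bundles.

| $(p,q)$ | $S\otimes\mathcal R$ as a bundle with connection | genus |
|---|---|---|
| $(0,2)$ | $\mathcal O\oplus L\oplus L'$ | any |
| $(2,2)$ | $\mathcal O\oplus T\Sigma\oplus L$ | any |
| $(0,4)$ | $\mathcal O\oplus\mathcal O\oplus(T\Sigma\otimes P)$ | $g\geq1$ |
| $(2,4)$ | $\mathcal O\oplus\mathcal O\oplus T\Sigma$ | any |

**Table 2.** Twists of $\mathcal N=3$ theories with $K\not\equiv0$. Here $\mathcal R$ is the $U(3)$ bundle, $L$ and $L'$ are generic line bundles, and $P$ is flat and non-trivial.

In particular, the $(0,6)$ twist listed in [1] and discussed in [5] solves the gravitino equation but not the other two equations in (5.1). It has $f=-K/2$, whereas two right-moving spinors already require $f=-K/6$. This agrees with the absence of a $(0,6)$ twist of $\mathcal N=4$ SYM at constant coupling [3]. The $(0,6)$ theories of [17] use a varying coupling.

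## 6 Anomalies and $c$-extremization

We return to $\mathcal N=2$ theories and allow flavor backgrounds again. Let $r$ be the charge that couples to $A$, $I_a$ the generators of $SU(2)_R$, and $T_i$ the flavor generators. The only non-vanishing perturbative 't Hooft anomalies of an $\mathcal N=2$ SCFT are [18]
$$\mathrm{Tr}\,r=\mathrm{Tr}\,r^3=48(a-c),\qquad \mathrm{Tr}\,rI_aI_b=(4a-2c)\,\delta_{ab},\qquad \mathrm{Tr}\,rT_iT_j , \tag{6.1}$$
and the last matrix is negative definite.

The fields $t$ and $M$ are sources that are neutral under the unbroken internal symmetries, so they do not affect the anomalies of those symmetries. We can thus integrate the anomaly polynomial over $\Sigma$ as in [1, 3]. With flavor fluxes $b_i$, the result is
$$k=\mathrm{Tr}\,\mathcal F,\qquad k_{AB}=\mathrm{Tr}\,\mathcal F\,T_AT_B,\qquad \mathcal F=m\,r+2j\,I_3+\sum_ib_iT_i . \tag{6.2}$$
To fix the sign, take a 4d fermion with the chirality of $\epsilon$, valued in a bundle $W$. It has a net number $\deg W$ of $u$-type zero modes. The supercharges $v$ pair these modes with scalars, so they are right-moving.

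By (6.1), only the term $m\,r$ contributes to the anomalies of $I_3$ and of the flavor symmetries, or to $k$. The same holds for non-abelian $SU(2)_R$ and flavor connections. In particular, every background, including the $(0,1)$ family, has gravitational anomaly
$$c_R-c_L=k=48(a-c)\,m. \tag{6.3}$$

Now take a chiral background with $q\geq2$ and $t\not\equiv0$. Since $t$ has charge two, $U(1)_r$ is broken. The most general trial R-symmetry is $R=2I_3+\sum_i x_iT_i$, with $T_i$ unbroken. Equations (6.1) and (6.2) give
$$k_{RR}=m\Big[8(2a-c)+\sum_{i,l}x_ix_l\,\mathrm{Tr}\,rT_iT_l\Big].$$
For $m\ne0$ the only stationary point is $x_i=0$.

As usual in $c$-extremization, we assume that the theory flows to an SCFT with a normalizable vacuum, whose R-symmetry is among these trial symmetries. Then $c_R=3k_{RR}$ and (6.3) yield
$$c_R=24(2a-c)\,m,\qquad c_L=24\,c\,m,\qquad m=g-1+\tfrac12(n_1+n_2). \tag{6.4}$$
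The result is independent of $j$ and of the flavor fluxes. For the $(0,4)$ family, $m=g-1+\deg\phi$.

At $m=g-1$, (6.4) has the form known for the $U(1)_r$ twist [4, 5]. At $m=N/2$, $c_L$ equals the value $12Nc$ found in [7] for twists on the sphere. In the present backgrounds $m$ is unbounded on every fixed surface, even with $SU(2)_R$ and $(0,4)$ supersymmetry unbroken. The $(0,4)$ twist of an interacting theory gives $c_R<0$ on the sphere and $c_R=0$ on the torus, whereas maps of degree at least two give $c_R>0$ on both.

The anomalies of a map of degree $n$ coincide with those of the twist at genus $g+n$, but the two reductions differ. A free hypermultiplet shows this. Its scalars are neutral under $A$ and have squared mass $(K-M)/2$ [14]. By (3.4), their mass operator on $\Sigma$ is $-\nabla^2+|t|^2$. It has constant zero modes for the twist and is strictly positive for $n>0$. The fermions give a net number $2m$ of left-moving modes, in agreement with (6.4) for $a=1/24$, $c=1/12$.

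## 7 Further directions

We have classified the backgrounds and computed their anomalies, but we have not identified the infrared theories. For gauge theories, the tensor couples the vector multiplet scalar to the field strength. It would be interesting to find the resulting moduli spaces, and to learn how the $(0,4)$ theory depends on $\phi$ beyond its degree.

The new fluxes also call for a holographic description. One should look for AdS$_3$ solutions of Romans supergravity with non-zero two-forms and compare their central charges with (6.4).

Finally, the classification is complete only for $\mathcal N=2$. The $\mathcal N=3$ multiplet with $E_I$ and $T^I_{ab}$ turned on, and the $\mathcal N=4$ multiplet, are not classified here. The argument of section 2.2 does not extend to them directly, because their tensors are charged under the non-abelian R-symmetry.

## A Reduction of the supersymmetry variations

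We use signature $(-+++)$ and Pauli matrices $\tau_i$, with
$$\gamma^\mu=\begin{pmatrix}0&\sigma^\mu\\ \bar\sigma^\mu&0\end{pmatrix},\qquad \sigma^\mu=(1,\tau_3,\tau_1,\tau_2),\qquad \bar\sigma^\mu=(-1,\tau_3,\tau_1,\tau_2).$$
On $\epsilon=(u,v)$ we have $\gamma^{01}=\tau_3$ and $\gamma^{23}=i\tau_3$. The conjugate doublet is $\tilde\epsilon=i\tau_2J\epsilon=(Jv,-Ju)$. Any conventional phase in this relation can be absorbed into $T$. The self-duality of $T$ is the condition $\bar\sigma^\mu T_{\mu\nu}\sigma^\nu=0$, which gives $T_{01}=iT_{23}$.

Since $\epsilon$ does not depend on $x^0,x^1$, both the $\mu=0$ and the $\mu=1$ component of (2.1) give
$$\eta=\tfrac t2\,\tau_3\tilde\epsilon=\tfrac t2\,(Jv,Ju).$$
The other two components then become
$$\nabla_2\epsilon=-it\,\tau_2\tilde\epsilon=t\,(Ju,Jv),\qquad \nabla_3\epsilon=it\,\tau_1\tilde\epsilon=it\,(-Ju,Jv).$$
These are the differential equations in (2.3) and (2.4). They imply $\eta=\frac14\gamma^\nu\nabla_\nu\epsilon$, and also
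$$D(Ju)=J(\bar Du)=-2\bar t\,u,\qquad \bar D(Jv)=J(Dv)=-2\bar t\,v .$$

The first three terms of (2.2) are therefore
$$(\nabla^\mu T_{\mu\nu})\sigma^\nu\tilde\epsilon=2i\,(\nabla_2t\,\tau_2-\nabla_3t\,\tau_1)\,\tilde\epsilon=-2\big((Dt)Ju,\ (\bar Dt)Jv\big),$$
$$(\gamma^\mu\nabla_\mu)^2\epsilon=2\big(D(tJu),\ \bar D(tJv)\big)=2\big((Dt)Ju,\ (\bar Dt)Jv\big)-4|t|^2(u,v),$$
$$4i\,\partial_\mu A_\nu\gamma^{\mu\nu}\epsilon=-4f\,(u,-v).$$
The derivatives of $t$ cancel in the sum. Adding $2M(u,v)$ gives the scalar equations in (2.3) and (2.4).
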